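\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{ques}[thmx]{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\wS}{\widetilde S}
\newcommand{\hE}{\widehat E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

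\begin{document}
\title[Holomorphic isomonodromic loci]{Holomorphic isomonodromic loci of Higgs bundles:\\ algebraic differential equations and a converse to spectral flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an algebraic family of projective manifolds, a semisimple local system on one fiber gives rise to a real analytic family of Higgs bundles. We describe the locus on which this family is holomorphic. First, we prove in every rank and dimension that each component of the locus, together with the Higgs bundles over it, comes from a leaf of an algebraic foliation. Second, we prove converses to the absolute lifting and spectral flatness theorems of Hu--Shi--Zuo. If the Higgs field is regular in codimension one, the locus is determined by the initial spectral scheme. If that scheme is also smooth in codimension one, holomorphicity is equivalent to the existence of a deformation of it with constant periods. Finally, for Higgs bundles on curves with nodal spectral curve, we identify the locus with an explicit isoperiodic leaf.
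\end{abstract}

\subjclass[2020]{14D20, 14C30, 12H05}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The non-abelian Hodge correspondence \cite{Cor,Si92} attaches a polystable Higgs bundle to each semisimple local system on a projective manifold. The local system is topological, while the Higgs bundle depends on the complex structure through the solution of a nonlinear elliptic equation. We study this dependence in the following situation.

\begin{setup}\label{setup}
Let $f:X\to S$ be a smooth projective morphism with connected fibers, where $S$ is a smooth connected quasi-projective complex variety. Let $\wS$ be the universal cover of $S$. Choose $0\in\wS$ and a semisimple representation $\rho$ of $\pi_1(X_0)$. For $s\in\wS$, regard $\rho$ as a local system on $X_s$, and let $(E_s,\theta_s)$ be its Higgs bundle. This defines the \textbf{isomonodromic Dolbeault section}
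\[
\sigma_\Dol:\wS\longrightarrow M_\Dol(X/S),\qquad s\longmapsto[(E_s,\theta_s)].
\]
\end{setup}

This map is real analytic and usually not holomorphic. Hu--Sun--Yang--Zuo ask for a characterization of its holomorphicity \cite[Question~1.1]{HSYZ}. To first order, the answer is the vanishing of a non-abelian Kodaira--Spencer class; see \cite{Tos,CTW,HSYZ}. The higher obstructions found in \cite{HSYZ} involve the Taylor coefficients of the harmonic metric. When $(E_0,\theta_0)$ is graded, holomorphicity characterizes the non-abelian Noether--Lefschetz locus \cite[Theorem~1.7]{HSYZ}. For a general Higgs bundle, Hu--Shi--Zuo \cite{HShZ} prove two necessary conditions: the Higgs field lifts to the total space, and the spectral one-form is Gauss--Manin flat.

Here we show that the holomorphic locus always satisfies algebraic differential equations, and we give spectral conditions that are both necessary and sufficient.

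\subsection{Algebraic differential equations}

Classical Hodge loci of integral classes are algebraic \cite{CDK}. No such theorem holds for an arbitrary $\rho$: Hu--Zuo \cite{HZ} exhibit transcendental non-abelian Noether--Lefschetz loci in rank two. Our first theorem gives an algebraicity statement that does hold without any hypothesis on $\rho$.

\begin{thmx}[=Theorems~\ref{thm:locus} and~\ref{thm:foliation}]\label{thmA}
There is a largest connected closed complex analytic subset $\cL\subset\wS$ through $0$ on which $\sigma_\Dol$ is holomorphic. It contains every analytic germ through $0$ with this property.

Let $L$ be an irreducible component of $\cL$. There are a smooth algebraic variety $V$, an algebraic foliation of rank $\dim L$ on $V$, and a morphism $V\to M_\Dol(X/S)$ which maps one leaf into $\sigma_\Dol(L)$. The image of this leaf contains $\sigma_\Dol(L^\circ)$ for a dense open subset $L^\circ\subset L$.
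\end{thmx}

We call $\cL$ the \textbf{holomorphic locus}. Along it, the Higgs bundles solve an algebraic system of differential equations whose solutions depend on finitely many constants. In rank one these are Picard--Fuchs equations. For a graded Higgs bundle they come from Griffiths transversality. In general there is no finite Hodge filtration to use, since the period domain of a harmonic bundle is infinite dimensional \cite{Dan}.

The proof expands the twistor family of $\lambda$-connections at $\lambda=0$. Isomonodromy becomes an infinite chain of equations, in which the derivative of each coefficient involves the next one. We use the maximality of $L$ to show that the coefficients are differentially algebraic. The use of Lie derivatives of K\"ahler differentials is borrowed from Ax \cite{Ax}.

\subsection{A converse to absolute lifting and spectral flatness}

The next problem is to find $\cL$ without solving for a harmonic metric. Let $\Sigma_0\subset T^*X_0$ be the spectral scheme of $\theta_0$. We call $\theta_0$ \emph{regular} at $x$ if the fiber $E_{0,x}$ is a cyclic $\Sym T_xX_0$-module. Let $\gamma:(\Delta,0)\to(\wS,0)$ be a holomorphic disc. An \emph{involutive lift} of $\Sigma_0$ is a deformation of $\Sigma_0$ along $\gamma$, lifted to the absolute cotangent bundle so that its ideal is closed under the Poisson bracket (Definition~\ref{def:lift}).

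\begin{thmx}[=Theorem~\ref{thm:converse}]\label{thmB}
If $\Sigma_0$ has an involutive lift along $\gamma$ outside a subset of codimension two, then $\sigma_\Dol\circ\gamma$ is holomorphic. The converse holds if $\theta_0$ is regular in codimension one. If moreover $\Sigma_0$ is smooth in codimension one, then $\sigma_\Dol\circ\gamma$ is holomorphic if and only if $\Sigma_0$ has some deformation along $\gamma$ whose spectral one-form is Gauss--Manin flat.
\end{thmx}

These deformations of $\Sigma_0$ are not assumed to come from $\sigma_\Dol$. So when $\theta_0$ is regular in codimension one, the germ of $\cL$ depends on $\Sigma_0$ alone. It is then unchanged by rescaling $\theta_0$, and it lies in the Noether--Lefschetz locus of the limiting variation of Hodge structure (Corollary~\ref{cor:scaling}).

We prove Theorem~\ref{thmB} by quantizing the Hamiltonian flow that moves $\Sigma_0$. This is a formal version of the quantized contact transformations of \cite{SKK}, and it is close to the unfolding theorem of Hertling--Manin \cite{HM}. Periods of spectral curves also govern $\lambda$-connections in the work of Arinkin \cite{Ari} and Krichever \cite{Kri}.

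\subsection{Nodal spectral curves}

On a curve, the points where $\theta_0$ is not regular form a divisor, and $\cL$ can depend on more than $\Sigma_0$. For nodal spectral curves the extra information is finite. We call a node \emph{apparent} if the formal twistor family splits there according to the two branches (Definition~\ref{def:apparent}).

\begin{thmx}[=Theorem~\ref{thm:nodal}]\label{thmC}
Suppose that the fibers of $f$ are curves, that $\rho$ is irreducible, and that the spectral curve $\Sigma_0$ is nodal. Then $\sigma_\Dol\circ\gamma$ is holomorphic if and only if $\Sigma_0$ deforms along $\gamma$, keeping all its nodes, so that the spectral one-form has constant periods on the partial normalization at the apparent nodes.
\end{thmx}

We do not settle Kerz's question \cite[Question~1.4]{HSYZ} whether $t\cdot\sigma_\Dol|_{\cL}$ is isomonodromic: Corollary~\ref{cor:scaling} compares the loci, and not the sections. By Theorem~\ref{thmC}, a positive answer to the following question would extend that comparison to nodal spectral curves.

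\begin{ques}
Does an apparent node remain apparent when $\theta_0$ is replaced by $t\theta_0$ with $t>0$?
\end{ques}

\section{Twistor lines and the holomorphic locus}

In this section we construct $\cL$ and give a test for a formal arc to lie in it.

\subsection{Moduli of \texorpdfstring{$\lambda$}{lambda}-connections}

A $\lambda$-connection is an operator with $\nabla(av)=a\nabla v+\lambda\,da\otimes v$. All of ours are integrable. For each irreducible summand of $\rho$, take the moduli space of stable $\lambda$-connections of that rank with vanishing rational Chern classes on the fibers of $f$. Let $M\to S\times\mathbb A^1$ be the fiber product of these spaces. Statements about the bundles parametrized by $M$ are meant for each summand separately. Direct sum maps $M|_{\lambda=0}$ to $M_\Dol(X/S)$.

We use the following facts.
\begin{enumerate}
\item[(S1)] The scheme $M$ is quasi-projective. It has universal families \'etale locally, and they are unique up to a line bundle from the base \cite[Theorem~4.7]{SiI}, \cite[\S4]{Si97}.
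\item[(S2)] The part $M|_{\lambda\ne0}$ carries an algebraic integrable connection along $S$, the Gauss--Manin connection. Analytically, it is the local trivialization given by the monodromy of $\lambda^{-1}\nabla$. Algebraically, it is defined by extending flat bundles as crystals \cite[\S\S7--8]{SiII}. In particular, for a field $K\supset\C$, a family over $K[\e]/(\e^N)$ is horizontal if its connection extends to an integrable connection on the total space over $K$.
\item[(S3)] Let $D_h=\partial+\bar\partial$ be the Chern connection of the harmonic metric $h$ on $(E_s,\theta_s)$. The \emph{twistor family} $(\bar\partial+\lambda\theta_s^*,\ \lambda\partial+\theta_s)$ defines a holomorphic map $t_s:\C\to M$, and $t_s(0)$ represents $\sigma_\Dol(s)$ \cite[\S4]{Si97}. The point $t_s(\lambda)$ is continuous in $(s,\lambda)$, because the harmonic metric can be chosen real analytic in $s$ \cite[Appendix~B]{HSYZ}.
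\end{enumerate}
For $\lambda\neq0$, write $\rho_s(\lambda)$ for the monodromy of
\begin{equation}\label{eq:loop}
D_h+\lambda^{-1}\theta_s+\lambda\theta_s^*.
\end{equation}
Thus $\rho_s(1)=\rho$. We also need the absolute lifting theorem.

\begin{thm}[{\cite[Theorem~A and Proposition~A.3]{HShZ}}]\label{thm:HSZ}
Let $U\to\wS$ be a holomorphic map from a simply connected manifold along which $\sigma_\Dol$ is holomorphic. Then each irreducible summand of $\rho$ underlies a harmonic bundle on the total space $X_U$. In particular, the connections \eqref{eq:loop} are restrictions of flat connections of the same shape on $X_U$.
\end{thm}

\subsection{The maximal holomorphic locus}

Let $\cL'$ be the set of $s\in\wS$ with $\rho_s(\lambda)\cong\rho_0(\lambda)$ for all $\lambda\in\C^*$. It is closed by (S3). Let $\cL$ be its connected component through $0$.

\begin{thm}\label{thm:locus}
The set $\cL$ is complex analytic, and $t_s(\lambda)$ is holomorphic on $\cL\times\C$. Let $g:U\to\wS$ be a holomorphic map from a connected reduced complex space with $0\in g(U)$. Then $\sigma_\Dol\circ g$ is holomorphic if and only if $g(U)\subset\cL$.
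\end{thm}

For graded Higgs bundles this is \cite[Theorem~12.1]{Si97} together with \cite[Theorem~1.7]{HSYZ}. Step~3 below is the standard passage from twistor structures to harmonic bundles \cite{SiTw,Dan}.

\begin{proof}
\textbf{Step 1: local equations.}
For $\lambda\ne0$, let $\Phi(s,\lambda)\in M$ be the $\lambda$-connection on $X_s$ with monodromy $\rho_0(\lambda)$. By (S2), the map $\Phi:\wS\times\C^*\to M$ is holomorphic and horizontal. We have $s\in\cL'$ exactly when $\Phi(s,\cdot)=t_s$.

Fix $s_0\in\cL'$. By \cite{Siu}, the closed curve $t_{s_0}(\C)$ has a Stein neighborhood $W\subset M$. Embed $W$ as a closed subspace of some $\C^m$. If $B$ is a small ball about $s_0$, then $\Phi$ maps $B\times\{\frac12\le|\lambda|\le2\}$ into $W$. We expand it there as
\begin{equation}\label{eq:laurent}
\Phi(s,\lambda)=\sum_{k\in\mathbb Z}\Phi_k(s)\lambda^k,\qquad\Phi_k:B\to\C^m.
\end{equation}
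Let $Z\subset B$ be the reduced common zero set of the $\Phi_k$ with $k<0$. For small $B$, continuity gives $t_s(\{|\lambda|\le2\})\subset W$ for all $s\in B$. Hence $\cL'\cap B\subset Z$. We prove the reverse inclusion after shrinking $B$.

\smallskip
\textbf{Step 2: a flat pairing.}
Put $\mathbb D=\{|\lambda|<2\}$. The series \eqref{eq:laurent} extends $\Phi$ holomorphically to $Z\times\mathbb D$. By the identity theorem the extension takes values in $W$ and lies over $S\times\mathbb A^1$. We may assume that $Z$ is Stein and contractible. Then $H^2(Z\times\mathbb D,\cO^*)=0$, so by (S1) the extension comes from a holomorphic family $\cE_{s,\lambda}$ of $\lambda$-connections. For $s=s_0$ it is the twistor family.

Trivialize $X_B\to B$ smoothly, and let $A=\{\frac12<|\lambda|<2\}$. For $(s,\lambda)\in Z\times A$, the local systems of $\cE_{s,\lambda}$ and $\cE_{s_0,\lambda}$ are isomorphic and irreducible. The homomorphisms between them form a holomorphic line bundle on $Z\times A$, which is trivial. Choose a trivialization equal to the identity at $s_0$.

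For $|\lambda|=1$, the harmonic metric at $s_0$ is a flat sesquilinear pairing between $\cE_{s_0,\lambda}$ and $\cE_{s_0,-\lambda}$. Transport it to $s\in Z$ by this trivialization. Choose holomorphic frames of $\cE$ that are local on $X_Z$ and defined for all $\lambda\in\mathbb D$. In such a frame the pairing is a loop $k(\lambda)$ of invertible matrices with
\[
k(-\lambda)=k(\lambda)^*.
\]
This loop is real analytic. It depends continuously on the point of $X_Z$, and smoothly on the point of each fiber.

\smallskip
\textbf{Step 3: factorization.}
Over $s_0$, comparison with a unitary frame gives
\begin{equation}\label{eq:birkhoff}
k(\lambda)=b(-\lambda)^*\,b(\lambda),
\end{equation}
with $b$ holomorphic and invertible on the closed unit disc. The loops admitting a Birkhoff factorization $k=k_-k_+$ with $k_+(0)=1$ form an open set, on which the factors are unique and vary smoothly \cite[\S8.1]{PS}. Uniqueness and the symmetry of $k$ give $k_-(\lambda)=k_+(-\lambda)^*H$ with $H$ Hermitian and independent of $\lambda$. Positivity of $H$ is an open condition. Since $X_{s_0}$ is compact, \eqref{eq:birkhoff} holds on all of $X_s$ for $s\in Z$ near $s_0$. The factor $b$ is unique up to a unitary matrix independent of $\lambda$.

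Change frames by $b$, so that $k=1$. The new frames define a smooth Hermitian bundle on $X_s$. Let $a(\lambda)$ be the connection form of the flat connection in such a frame. It has at most a simple pole at $\lambda=0$, with residue $\theta$ of type $(1,0)$. Flatness of the pairing says that $a(\lambda)=-a(-\lambda)^*$ for $|\lambda|=1$. Comparing Fourier coefficients gives
\[
a(\lambda)=\lambda^{-1}\theta+a_0+\lambda\theta^*,\qquad a_0^*=-a_0.
\]
This is a harmonic bundle whose monodromy at $\lambda=1$ is $\rho$. By uniqueness of the harmonic metric, $\Phi(s,\cdot)=t_s$. Hence $Z=\cL'$ near $s_0$, and $t_s(\lambda)$ is holomorphic there.

\smallskip
\textbf{Step 4: maximality.}
Suppose that $\sigma_\Dol\circ g$ is holomorphic. By Theorem~\ref{thm:HSZ}, each $\rho_{g(u)}(\lambda)$ is locally constant on $U_{\rm reg}$. By continuity and connectedness it is constant on $U$, so $g(U)\subset\cL$.
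\end{proof}

\subsection{A test for formal arcs}\label{sec:test}

Let $s\in\cL$. Choose an affine open subset $\Spec R\subset M$ containing $t_s(0)$ and lying over an affine open subset of $S$ with \'etale coordinates $y_1,\dots,y_n$. The Gauss--Manin connection lifts the fields $\partial/\partial y_j$ to commuting derivations $G_j$ of $R[1/\lambda]$. Laurent expansion along $t_s$ gives a homomorphism $\varphi_s:R[1/\lambda]\to\C((\lambda))$.

\begin{lem}\label{lem:test}
Let $y(\e)$ be a formal arc centered at $s$. Suppose that for every $a\in R$ the series
\begin{equation}\label{eq:taylor}
\sum_{I\in\mathbb N^n}\varphi_s(G^Ia)\,\frac{(y(\e)-y(0))^I}{I!}\in\C((\lambda))[[\e]]
\end{equation}
contains no negative power of $\lambda$. Then every germ of a holomorphic function vanishing on $\cL$ vanishes along the arc.
\end{lem}

\begin{proof}
Since $\Phi$ is horizontal, \eqref{eq:taylor} is the expansion of $a\circ\Phi(y(\e),\lambda)$. Each coefficient of a power of $\e$ is meromorphic at $\lambda=0$, and by hypothesis it is holomorphic. So for each $N$, the restriction of $\Phi$ to $\Spec\C[\e]/(\e^N)\times\C^*$ extends across $\lambda=0$. The reduction of the extension is $t_s$, so it takes values in the neighborhood $W$ of Step~1, constructed at $s$. Therefore the $\Phi_k$ with $k<0$ vanish along the arc modulo every power of $\e$. These functions cut out $\cL$ near $s$. The lemma follows from the analytic Nullstellensatz, as $\C[[\e]]$ is reduced.
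\end{proof}

\section{Algebraic differential equations on the holomorphic locus}

Let $L$ be an irreducible component of $\cL$, of dimension $d$. Choose a small polydisc $U\subset L$ which is open in the smooth locus of $\cL$. We use the notation of Section~\ref{sec:test}, arranged so that $t_s(0)\in\Spec R$ for all $s\in U$ and $y_1,\dots,y_d$ are coordinates on $U$. Let $F$ be the field of meromorphic functions on $U$, with the derivations $\partial_i=\partial/\partial y_i$ for $i\le d$.

By Theorem~\ref{thm:locus}, the maps $\varphi_s$ combine into a homomorphism
\[
\varphi:R[1/\lambda]\longrightarrow\cO(U)((\lambda))\subset F((\lambda)),\qquad\varphi(R)\subset\cO(U)[[\lambda]].
\]
Horizontality says that
\begin{equation}\label{eq:horizontal}
\partial_i\varphi(a)=\sum_{j=1}^n(\partial_iy_j)\,\varphi(G_ja).
\end{equation}
Let $K\subset F$ be the differential field generated over $\C$ by the constant terms of the series $\varphi(a)$, $a\in R$. These constant terms are the algebraic coordinates of $s$ and of the stable summands of $(E_s,\theta_s)$.

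\begin{thm}\label{thm:foliation}
The field $K$ is finitely generated over $\C$. Consequently, there are a smooth variety $V$, an algebraic foliation of rank $d$ on $V$, and a morphism $V\to M_\Dol(X/S)$ such that the image of one leaf lies between $\sigma_\Dol(L^\circ)$ and $\sigma_\Dol(L)$, for a dense open subset $L^\circ\subset L$.
\end{thm}

We first prove two lemmas. Let $\Omega=\Omega_{F/\C}$ be the module of K\"ahler differentials of the abstract field $F$, with universal derivation $\mathrm d$. The Lie derivative along $\partial_i$ acts on it by
\[
\Lie_i(u\,\mathrm dv)=(\partial_iu)\,\mathrm dv+u\,\mathrm d(\partial_iv).
\]
Call a subspace \emph{stable} if every $\Lie_i$ preserves it. Extend $\mathrm d$ and $\Lie_i$ to Laurent series coefficientwise, and put
\begin{equation}\label{eq:omega}
\omega(a)=\mathrm d\varphi(a)-\sum_{j=1}^n\varphi(G_ja)\,\mathrm dy_j\in\Omega((\lambda)),\qquad a\in R[1/\lambda].
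\end{equation}
Let $N\subset\Omega$ be the $F$-span of $\mathrm dy_1,\dots,\mathrm dy_d$ and of all the coefficients of all the $\omega(a)$.

\begin{lem}\label{lem:finite}
The space $N$ is an increasing union of finite dimensional stable subspaces.
\end{lem}

\begin{proof}
Let $P\subset\Omega((\lambda))$ be the $F((\lambda))$-span of the $\omega(a)$. We have $\omega(ab)=\varphi(a)\omega(b)+\varphi(b)\omega(a)$, and $R[1/\lambda]$ is finitely generated. So $P$ has finite dimension, say $m$. Apply $\Lie_i$ to \eqref{eq:omega} and use \eqref{eq:horizontal}. The terms containing $\mathrm d(\partial_iy_j)$ cancel, and since the $G_j$ commute we get
\[
\Lie_i\omega(a)=\sum_j(\partial_iy_j)\,\omega(G_ja).
\]
Hence $P$ and $P^+=P\cap\Omega[[\lambda]]$ are stable.

Taking constant terms embeds $P^+/\lambda P^+$ in $\Omega$. Elements of $P^+$ whose constant terms are independent over $F$ are independent over $F((\lambda))$. Thus $\dim_FP^+/\lambda P^+\le m$.

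Let $N_k$ be the space of coefficients of $\lambda^k$ in elements of $P^+$. It is a quotient of $P^+/\lambda^{k+1}P^+$, so its dimension is at most $(k+1)m$. It is stable, and multiplication by $\lambda$ shows that $N_k\subset N_{k+1}$. Every coefficient of an element of $P$ lies in some $N_k$. Finally, $\Lie_i\mathrm dy_j=0$ for $j\le d$. So the spaces $N_k+\sum_{j\le d}F\,\mathrm dy_j$ are stable and exhaust $N$.
\end{proof}

The second lemma is where the maximality of $L$ enters.

\begin{lem}\label{lem:maximal}
We have $\mathrm dy_j\in N$ for all $j\le n$.
\end{lem}

\begin{proof}
Suppose that $\mathrm dy_l\notin N$. Choose an $F$-linear form on $\Omega$ which kills $N$ but not $\mathrm dy_l$. It corresponds to a $\C$-derivation $\delta$ of $F$ with
\[
\delta y_1=\dots=\delta y_d=0,\qquad\delta y_l\ne0,\qquad\delta\varphi(a)=\sum_j(\delta y_j)\,\varphi(G_ja).
\]
The map $\exp(\e\delta):F\to F[[\e]]$ is a ring homomorphism. Put $y_j(\e)=\exp(\e\delta)y_j$. We claim that
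\begin{equation}\label{eq:exp}
\exp(\e\delta)\varphi(a)=\sum_I\varphi(G^Ia)\,\frac{(y(\e)-y)^I}{I!}\quad\text{in }F((\lambda))[[\e]].
\end{equation}
Indeed, either side defines series $H_a(\e)$ with $H_a(0)=\varphi(a)$ and $H_a'=\sum_jy_j'(\e)H_{G_ja}$. These conditions determine all the $H_a$, one power of $\e$ at a time.

For $a\in R$, the left side of \eqref{eq:exp} has no negative power of $\lambda$, so neither has the right side. By the Baire theorem there is a point $s\in U$ at which the countably many functions $\delta^ky_j$ are holomorphic and $\delta y_l$ does not vanish. Evaluate $y(\e)$ and the right side of \eqref{eq:exp} at $s$. We obtain a formal arc satisfying the hypothesis of Lemma~\ref{lem:test}. Near $s$ we have $\cL=U$, so the tangent vector of this arc is tangent to $U$. But this vector is nonzero and its first $d$ coordinates vanish, which is a contradiction.
\end{proof}

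\begin{proof}[Proof of Theorem~\ref{thm:foliation}]
By \eqref{eq:omega} and Lemma~\ref{lem:maximal}, we have $\mathrm du\in N$ for every coefficient $u$ of every $\varphi(a)$. As a differential field, $K$ is generated by finitely many such $u$. By Lemma~\ref{lem:finite}, their differentials lie in a finite dimensional stable subspace. Since $\Lie_i\mathrm du=\mathrm d(\partial_iu)$, this subspace contains $\mathrm dK$. In characteristic zero, algebraically independent elements have linearly independent differentials. So $K$ has finite transcendence degree.

Let $K_0\subset K$ be a finitely generated subfield containing the differential generators and a transcendence basis. Adjoin the first derivatives of its generators to obtain $K_1$. Then $\partial_iK_0\subset K_1$ and $K_1/K_0$ is algebraic. Differentiating minimal polynomials gives $\partial_iK_1\subset K_1$. Hence $K=K_1$ is finitely generated.

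Choose a smooth affine model $V$ of $K$ on which the $\partial_i$ and the constant terms of $\varphi(R)$ are regular. These constant terms define a morphism $V\to M|_{\lambda=0}\to M_\Dol(X/S)$. The fields $\partial_i$ commute and satisfy $\partial_iy_j=\delta_{ij}$ for $j\le d$, so they span a foliation of rank $d$.

The elements of $K$ continue to meromorphic functions on the connected manifold $L_{\rm reg}$. Outside a nowhere dense analytic subset they define an immersion $L^\circ\to V$ into a leaf, and this immersion lifts $\sigma_\Dol$. Conversely, the universal cover of that leaf maps to $\wS$. On an open subset, its image lies in $L$ and its map to $M_\Dol(X/S)$ is given by $\sigma_\Dol$. Since $L$ is closed and analytic, both statements hold on the whole cover.
\end{proof}

\begin{rmk}
Maximality cannot be dropped. If $\rho$ is unitary then $\cL=\wS$, and an arbitrary analytic curve in $\wS$ need not satisfy any algebraic differential equation.
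\end{rmk}

\section{A spectral criterion for holomorphicity}

Fix a holomorphic disc $\gamma:(\Delta,0)\to(\wS,0)$ with coordinate $\e$, and let $X_\Delta$ be the induced family. We use local coordinates $(z,\e)$ on $X_\Delta$ and dual coordinates $(\xi,\tau)$ on $T^*X_\Delta$. An open subset of $X_0$ is \emph{big} if its complement is analytic of codimension at least two. A property holds \emph{in codimension one} if it holds over a big open subset.

A Higgs bundle on $X_0$ is a module over $\Sym T_{X_0}$. As in \cite{HShZ}, the spectral scheme $\Sigma_0$ is defined by the annihilator of $E_0$.

\subsection{A formal criterion}

Let $\hE$ be the completion at $\lambda=0$ of the twistor family on $X_0$. It is a locally free $\cO_{X_0}[[\lambda]]$-module with a $\lambda$-connection. We call such an object a \emph{formal $\lambda$-connection}, and we call its reduction modulo $\lambda$ its \emph{Higgs limit}.

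Let $\widehat\cO$ be the completion of $\cO_{X_\Delta\times\C}$ along $\e=\lambda=0$. Locally it is $\cO_{X_0}[[\e,\lambda]]$. An \emph{absolute extension} of $\hE$ over an open set $O\subset X_0$ is a locally free $\widehat\cO$-module $\cE$ on $O$, with a $\lambda$-connection in all the directions of $X_\Delta$ and an isomorphism $\cE/\e\cE\cong\hE$ of $\lambda$-connections. We write $\xi_i$ and $\tau$ also for the commuting operators $\nabla_{\partial/\partial z_i}$ and $\nabla_{\partial/\partial\e}$ on $\cE$.

\begin{prop}\label{prop:formal}
Suppose that $\rho$ is irreducible. Then $\gamma(\Delta)\subset\cL$ if and only if $\hE$ has an absolute extension over some big open subset of $X_0$.
\end{prop}

\begin{proof}
If $\gamma(\Delta)\subset\cL$, complete the twistor family of the harmonic bundle given by Theorem~\ref{thm:HSZ}.

For the converse it suffices to treat the germ of $\gamma$, since $\cL$ is closed and analytic. Shrink $S$ and intersect $X$ with a general linear space. This gives a smooth family of curves whose central fiber $C_0$ lies in the big open set. Harmonic bundles restrict to harmonic bundles, and $\pi_1(C_0)\to\pi_1(X_0)$ is onto by the Lefschetz theorem. So the germ of $\cL$ is the same for the two families. We may therefore assume that the absolute extension $\cE$ is defined on all of $X_0$.

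By GAGA and Grothendieck's existence theorem, each $\cE/\e^N\cE$ is algebraic over the ring $\C[[\lambda]][\e]/(\e^N)$, together with its $\lambda$-connection. Its closed fiber is stable. We obtain a homomorphism $R\to\C[[\lambda,\e]]$ over $\gamma$, which reduces to $\varphi_0$ modulo $\e$. After inverting $\lambda$, the connection is defined on the total space, so by (S2) this homomorphism is horizontal modulo every $\e^N$. It therefore sends $a\in R$ to the series \eqref{eq:taylor}. That series has no negative power of $\lambda$, and Lemma~\ref{lem:test} applies.
\end{proof}

\subsection{Involutive lifts}

\begin{defi}\label{def:lift}
Let $O\subset X_0$ be open, and let $J$ be a sheaf of ideals in the sheaf of germs of $\Sym T_{X_\Delta}$ along $O$. We call $J$ \textbf{admissible} if
\begin{enumerate}
\item it is closed under the Poisson bracket;
\item it locally contains an element $\tau-p(z,\e,\xi)$.
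\end{enumerate}
Put $I=J\cap\Sym T_{X_\Delta/\Delta}$, and let $I_0$ be the image of $I$ in $\Sym T_{X_0}$. An \textbf{involutive lift} of $\Sigma_0$ over $O$ is an admissible $J$ for which $I_0$ is the ideal of $\Sigma_0$.
\end{defi}

Condition (1) is forced by the following well-known observation.

\begin{lem}\label{lem:involutive}
The annihilator of the Higgs limit of a formal $\lambda$-connection $\cE$ on a complex manifold is closed under the Poisson bracket.
\end{lem}

\begin{proof}
Lift elements $a,b$ of the annihilator to polynomials $A,B$ in the operators of the $\lambda$-connection. Both map $\cE$ into $\lambda\cE$, so $\lambda^{-1}[A,B]$ does too. Its symbol is $\{a,b\}$.
\end{proof}

\begin{lem}\label{lem:extension}
Let $J$ be admissible over $O$. Let $\hE$ be any formal $\lambda$-connection on $O$ whose Higgs limit is killed by $I_0$. Then $\hE$ has an absolute extension whose Higgs limit is killed by $J$. It is unique up to a unique isomorphism.
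\end{lem}

\begin{proof}
\textbf{Step 1: isomorphisms are unique.}
Let $\psi$ be a horizontal map between absolute extensions, and suppose that $\psi=\e^k\psi'$ with $k\ge1$. Commuting $\psi$ with $\tau$ gives $k\lambda\psi'\equiv0$ modulo $\e$. So $\e^{k+1}$ divides $\psi$, and by induction $\psi=0$. Hence there is at most one isomorphism between two absolute extensions. Local solutions will therefore glue, and we may work in a chart in which $\tau-p\in J$. There $J$ is generated by $I$ and $\tau-p$.

\smallskip
\textbf{Step 2: existence.}
Let $\cD=\cO_{X_0}[\xi][[\e,\lambda]]$, with the product determined by $[\xi_i,u]=\lambda\,\partial u/\partial z_i$. Then $[\cD,\cD]\subset\lambda\cD$. Regard $p$ as an element of $\cD$ by writing the $\xi_i$ on the right. Define
\[
\delta(a)=\partial_\e a-\lambda^{-1}[p,a],\qquad
g(a)=\sum_{k\ge0}\frac{\e^k}{k!}\,(\delta^ka)\big|_{\e=0}.
\]
Since $\delta$ is a derivation, $g:\cD\to\cD$ is a ring homomorphism. It fixes $\e$ and $\lambda$, is the identity modulo $\e$, and satisfies $\partial_\e\circ g=g\circ\delta$.

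The algebra $\cD$ acts on $\hE[[\e]]$. Define a new action by
\[
a*v=g(a)v\quad(a\in\cD),\qquad\tau*v=\lambda\partial_\e v+g(p)v.
\]
The commutator of these two operators is multiplication by
\[
\lambda\,\partial_\e g(a)+[g(p),g(a)]=g\bigl(\lambda\delta a+[p,a]\bigr)=g(\lambda\partial_\e a).
\]
So $\tau$ obeys the Leibniz rule and commutes with the $\xi_i$. The module is $\e$-adically complete, has no $\e$-torsion, and reduces to $\hE$. A local basis of $\hE$ is therefore a basis for the new $\widehat\cO$-module structure. We have constructed an absolute extension $\cE_p$.

On $\cE_p$, the operator $\tau-p$ acts as $\lambda\partial_\e$, so it kills the Higgs limit. Modulo $\lambda$, the derivation $\delta$ is the Poisson bracket with $\tau-p$, which preserves $I$. Hence, if $a\in\cD$ has symbol in $I$, every $(\delta^ka)|_{\e=0}$ has symbol in $I_0$. It follows that $g(a)$ maps $\hE[[\e]]$ into $\lambda\hE[[\e]]$. Thus $J$ kills the Higgs limit of $\cE_p$.

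\smallskip
\textbf{Step 3: every solution is isomorphic to $\cE_p$.}
Let $\cE$ be an absolute extension whose Higgs limit is killed by $J$. Then $\delta_\cE=\lambda^{-1}(\tau-p)$ is a well-defined operator on $\cE$, and $\delta_\cE(av)=\delta(a)v+a\,\delta_\cE(v)$. Put
\[
T(v)=\sum_{k\ge0}\frac{\e^k}{k!}\,(\delta_\cE^kv)\big|_{\e=0}\in\hE[[\e]].
\]
We have $T(av)=g(a)T(v)$ and $T\circ\delta_\cE=\partial_\e\circ T$. So $T:\cE\to\cE_p$ is horizontal. It is the identity modulo $\e$, and hence an isomorphism.
\end{proof}

\subsection{The converse theorem}

\begin{defi}
An \textbf{isoperiodic deformation} of $\Sigma_0$ along $\gamma$ is, after shrinking $\Delta$, a reduced closed subspace $\Sigma\subset T^*(X_\Delta/\Delta)$ with the following properties.
\begin{enumerate}
\item Each component of $\Sigma$ is finite and surjective over $X_\Delta$, and there are finitely many components.
\item The scheme-theoretic fiber of $\Sigma$ at $\e=0$ equals $\Sigma_0$ in codimension one.
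\item The tautological relative one-form $\alpha=\sum\xi_i\,dz_i$ is flat in the sense of \cite[Definition~3.2]{HShZ}. That is, on a resolution of each component, its periods are locally constant over a dense open subset of $\Delta$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:converse}
In Setup~\ref{setup}, consider the following conditions:
\begin{enumerate}
\item[(a)] $\sigma_\Dol\circ\gamma$ is holomorphic;
\item[(b)] $\Sigma_0$ has an involutive lift over a big open subset of $X_0$;
\item[(c)] $\Sigma_0$ has an isoperiodic deformation along $\gamma$.
\end{enumerate}
Then \textup{(b)} always implies \textup{(a)}. If $\theta_0$ is regular in codimension one, \textup{(a)} and \textup{(b)} are equivalent. If in addition $\Sigma_0$ is smooth in codimension one, all three are equivalent.
\end{thm}

\begin{proof}
\emph{(b) implies (a).} The ideal of $\Sigma_0$ kills every stable summand of $E_0$. Apply Lemma~\ref{lem:extension} and Proposition~\ref{prop:formal} to each summand.

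\smallskip
\emph{(a) implies (b).} Suppose that $\theta_0$ is regular over the big open set $O$. Let $(\widetilde E,\widetilde\theta)$ be the Higgs bundle on $X_\Delta$ given by Theorem~\ref{thm:HSZ}, and let $J$ be its annihilator. Lemma~\ref{lem:involutive}, applied to its twistor family, gives condition (1) of Definition~\ref{def:lift}.

By Nakayama's lemma, $\widetilde E$ is locally a cyclic $\Sym T_{X_\Delta/\Delta}$-module along $O$. Thus locally
\begin{equation}\label{eq:cyclic}
\widetilde E\cong\Sym T_{X_\Delta/\Delta}\,/\,I.
\end{equation}
The operator $\widetilde\theta(\partial/\partial\e)$ is an endomorphism of this module, so it is multiplication by some $p$. Then $\tau-p\in J$. Reducing \eqref{eq:cyclic} modulo $\e$ shows that $I_0$ is the annihilator of $E_0$.

\smallskip
For the rest of the proof, suppose also that $\Sigma_0$ is smooth over $O$.

\smallskip
\emph{(a) implies (c).} Let $\Sigma$ be the reduction of the relative spectral scheme of $\widetilde E$. The structure sheaf of that scheme lies in $\End\widetilde E$, so every component surjects onto $X_\Delta$. By \eqref{eq:cyclic}, the scheme is flat over $\Delta$ along $\Sigma_0|_O$, with smooth fiber $\Sigma_0|_O$. Hence it is already reduced there. Flatness of $\alpha$ is \cite[Theorem~B]{HShZ}.

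\smallskip
\emph{(c) implies (b).} Shrink the big open set $O$ so that the central fiber of $\Sigma$ is $\Sigma_0$ over $O$. The map $\Sigma\to\Delta$ is flat, so it is smooth along $\Sigma_0|_O$. The form $\alpha$ is closed on the fibers there, because holomorphic forms on projective manifolds are closed. Choose local holomorphic functions $u_\nu$ on $\Sigma$ with relative differential $\alpha$. Their differences are functions of $\e$, and they define a class in
\[
H^1(\Sigma_0|_O,\C\{\e\})=\operatorname{Hom}\bigl(H_1(\Sigma_0|_O,\mathbb Z),\C\{\e\}\bigr).
\]
This class sends a cycle to the period of $\alpha$ on its translates. We may use a resolution that is an isomorphism over the smooth locus of $\Sigma$, so these periods are constant by (c). After adding functions of $\e$ to the $u_\nu$, their differences are constants. The absolute differentials $du_\nu$ then glue to a closed one-form
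\[
\widetilde\alpha=\sum\xi_i\,dz_i+p\,d\e.
\]
Here $p$ is holomorphic on $\Sigma$. Since $\Sigma$ is finite over $X_\Delta$, the function $p$ is given locally on $X_\Delta$ by a polynomial in $\xi$. The equation $\tau=p$ embeds $\Sigma$ in $T^*X_\Delta$ along $\Sigma_0|_O$. The image is Lagrangian because $\widetilde\alpha$ is closed, and its ideal is an involutive lift.
\end{proof}

\begin{cor}\label{cor:scaling}
Suppose that $\theta_0$ is regular in codimension one.
\begin{enumerate}
\item The germ of $\cL$ at $0$ depends only on $\Sigma_0$.
\item This germ is the same for all the Higgs bundles $(E_0,t\theta_0)$, $t\in\C^*$.
\item The local system of $\lim_{t\to0}(E_0,t\theta_0)$ underlies a polarized complex variation of Hodge structure on $X_s$ for every $s\in\cL$ near $0$.
\end{enumerate}
\end{cor}

\begin{proof}
An analytic germ is determined by the holomorphic discs through its base point that it contains. So (1) follows from the equivalence of (a) and (b). Dilation of $T^*X_\Delta$ preserves admissibility, which gives (2).

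For (3), write $x=[(E_0,\theta_0)]$ and $x_\infty=\lim_{t\to0}tx$. Let $T_s:M_\Dol(X_0)\to M_\Dol(X_s)$ be the map that preserves monodromy. It is a homeomorphism \cite[Theorem~7.18]{SiII}. By (2) and analytic continuation, each irreducible component of $\cL$ through $0$ lies in the holomorphic locus of $tx$ for every $t$. For $s$ in such a component and $|\mu|=1$, the definition of that locus gives $T_s(\mu tx)=\mu T_s(tx)$. Letting $t\to0$ gives $T_s(x_\infty)=\mu T_s(x_\infty)$. Fixed points of the circle action are variations of Hodge structure \cite[\S4]{Si92}.
\end{proof}

\section{Nodal spectral curves}

We now assume that the fibers of $f$ are curves and that $\rho$ is irreducible of rank $r$. We also assume that the curve $\det(\xi-\theta_0)=0$ is reduced and has only nodes. It then equals $\Sigma_0$. A \emph{turning point} is a point of $X_0$ at which $\theta_0$ has a repeated eigenvalue.

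Let $q$ be a node of $\Sigma_0$ over $x\in X_0$, and let $\beta$ be one of its branches. On a punctured disc about $x$, the projector onto the eigenspaces belonging to $\beta$ is a polynomial in $\theta_0$. By Lemma~\ref{lem:splitting} it lifts uniquely to a horizontal projector $P_\beta$ of $\hE$.

\begin{defi}\label{def:apparent}
The node $q$ is \textbf{apparent} if every coefficient of the power series $P_\beta$ extends holomorphically across $x$.
\end{defi}

The choice of branch does not matter, since the sum of the two projectors extends across $x$ by the same lemma.

\begin{thm}\label{thm:nodal}
The map $\sigma_\Dol\circ\gamma$ is holomorphic if and only if, after shrinking $\Delta$, the curve $\Sigma_0$ belongs to a holomorphic family of spectral curves $\Sigma_\e\subset T^*X_{\gamma(\e)}$ such that
\begin{enumerate}
\item every node of $\Sigma_0$ persists in $\Sigma_\e$;
\item the periods of $\alpha$ on $H_1(\Sigma'_\e,\mathbb Z)$ are constant, where $\Sigma'_\e$ is obtained from $\Sigma_\e$ by normalizing the nodes that are apparent at $\e=0$.
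\end{enumerate}
\end{thm}

\begin{proof}
Given (1), write $\Sigma'$ for the total space of the curves $\Sigma'_\e$, and $\Sigma^\nu$ for its normalization. The surface $\Sigma^\nu$ is smooth over $\Delta$.

\smallskip
\textbf{Step 1: sufficiency.}
Choose local holomorphic functions on $\Sigma'$ with relative differential $\alpha$. At a node, take on both branches the primitive that vanishes along the double curve. These functions are unique up to adding functions of $\e$. By (2), we can normalize them as in the proof of Theorem~\ref{thm:converse}, so that they differ by constants. Their differentials give a closed form $\widetilde\alpha=\xi\,dz+p\,d\e$ on $\Sigma^\nu$, with $p$ holomorphic.

Let $(z(\e),\xi(\e))$ be a double curve of $\Sigma'$. The derivative of the primitive along it is $\xi z'+p$, computed on either branch. So the two values of $p$ agree, and $p$ is holomorphic on $\Sigma'$. Thus for each $q\in\Sigma'_0$, the germ $(\Sigma',q)$ lifts to a reduced Lagrangian germ in $T^*X_\Delta$, on which $\tau$ is a polynomial in $\xi$. Its ideal $J_q$ is admissible near the image of $q$ in $X_0$.

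Let $x\in X_0$. By Lemma~\ref{lem:splitting} and the definition of an apparent node, on a disc about $x$ we have
\[
\hE=\bigoplus_{q\in\Sigma'_0,\ q\mapsto x}\hE_q.
\]
The ideal of the germ $(\Sigma'_0,q)$ kills the Higgs limit of $\hE_q$ away from $x$, and hence on the whole disc. Apply Lemma~\ref{lem:extension} to each pair $(J_q,\hE_q)$ and take the direct sum. This gives an absolute extension of $\hE$ on the disc.

Cover $X_0$ by finitely many such discs, with no turning point in an overlap. On the overlaps, the ideal $J$ of the whole lifted surface is admissible, and it kills the Higgs limits of all the local extensions. They glue by the uniqueness in Lemma~\ref{lem:extension}. Proposition~\ref{prop:formal} now shows that $\sigma_\Dol\circ\gamma$ is holomorphic.

\smallskip
\textbf{Step 2: the nodes persist.}
Conversely, suppose that $\sigma_\Dol\circ\gamma$ is holomorphic. Let $\cE$ be the twistor family on $X_\Delta$ from Theorem~\ref{thm:HSZ}, completed in $\lambda$ only. Let $\widetilde\theta$ be its Higgs field, and let $\Sigma_\e$ be the spectral curves on the fibers. Where the relative eigenvalues are distinct, the eigenform $\widetilde\alpha=\xi\,dz+p\,d\e$ of $\widetilde\theta$ is closed by Lemma~\ref{lem:involutive}. So the periods of $\alpha$ on cycles in the smooth part of $\Sigma_\e$ are locally constant.

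By the Morse lemma with parameters, $\Sigma_\e$ has an equation $vw=c(\e)$ near a node, with $c(0)=0$. The vanishing cycle bounds the disc
\[
\{(v,w)=\sqrt c\,(\zeta,\bar\zeta):|\zeta|\le1\}.
\]
Since $d\alpha$ is a nowhere vanishing multiple of $dv\wedge dw$, Stokes' theorem shows that the period of this cycle is $c(\e)(\kappa+o(1))$ with $\kappa\neq0$. If $c$ were not identically zero, this period would be nonzero and locally constant for small $\e\neq0$, yet tend to zero. Hence $c\equiv0$, which is (1).

\smallskip
\textbf{Step 3: the periods through the nodes.}
The function $p$ is an eigenvalue of $\widetilde\theta(\partial/\partial\e)$. It is therefore locally bounded, and so holomorphic on $\Sigma^\nu$. Let $q$ be a node over $x$, and let $p_1(\e),p_2(\e)$ be the values of $p$ on the two branches along its double curve. We claim that $q$ is apparent unless $p_1\equiv p_2$.

On a neighborhood $Y$ of $x$ in $X_\Delta$, use Lemma~\ref{lem:splitting} to split off the summand of $\cE$ belonging to $q$. Its Higgs limit is supported on the lifts to $T^*Y$ of the two branches. These lifts meet only at the points of the double curve where $p_1=p_2$. If $p_1\not\equiv p_2$, then after shrinking $Y$ they are disjoint over $Y\setminus\{x\}$. Lemma~\ref{lem:splitting} gives a horizontal projector separating them over $Y\setminus\{x\}$. Since $Y$ is a surface, its coefficients extend across $x$ by Hartogs' theorem. By uniqueness its restriction to $\e=0$ is $P_\beta$. This proves the claim.

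So at every node that is not apparent, local primitives of $\widetilde\alpha$ on the two branches can be chosen to agree along the double curve. Then $\alpha$ has local primitives on $\Sigma'$ that differ by constants, which gives (2).
\end{proof}

The theorem produces holomorphic isomonodromic deformations from conditions at finitely many points of $X_0$.

\begin{cor}
Suppose in addition that $f$ is a universal deformation at $0$ of a curve of genus $g\ge2$, that $\operatorname{tr}\theta_0=0$, and that $\Sigma_0$ is irreducible. If $a$ of its nodes are apparent, then
\[
\dim_0\cL\ \ge\ a-(r^2-4)(g-1).
\]
\end{cor}

\begin{proof}
Let $n$ be the number of nodes. Trace-free spectral curves on the fibers near $X_0$ form a manifold of dimension $(r^2+2)(g-1)$. Keeping the nodes imposes $n$ equations. The normalization of $\Sigma_0$ has genus $\tilde g=r^2(g-1)+1-n$, so $H_1(\Sigma'_0)$ has rank $2\tilde g+n-a$. The periods vanish on the transfer of $H_1(X_0)$, which has rank $2g$. So condition (2) imposes at most $2(r^2-1)(g-1)-n-a$ further equations. The solution germ therefore has dimension at least $a-(r^2-4)(g-1)$, and it maps into $\cL$ by Theorem~\ref{thm:nodal}.

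It remains to see that this map of germs is finite. Along a disc in its central fiber we have $X_\Delta=X_0\times\Delta$. In product coordinates, $p$ is a global holomorphic function on $\Sigma^\nu$, hence a function of $\e$. Closedness of $\widetilde\alpha$ gives $\partial_\e\xi=\partial_zp=0$, so the disc is constant.
\end{proof}

\begin{rmk}
Both kinds of node occur on the same spectral curve. Take a trace-free rank two Higgs bundle of degree zero with smooth spectral curve on a curve of genus at least two. Pull it back along a simply branched cover whose branch points are not turning points. The nodes lie over the ramification points. They are apparent, because the projectors are pulled back. On the other hand, an invertible sheaf on this nodal curve gives a Higgs bundle with no apparent node, since it is indecomposable at each node.
\end{rmk}

\appendix
\section{Splitting of formal \texorpdfstring{$\lambda$}{lambda}-connections}

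The following is the formal block diagonalization of turning point theory \cite{Was}. We include a proof because we use it in two variables.

\begin{lem}\label{lem:splitting}
Let $\cE$ be a formal $\lambda$-connection on a complex manifold $Y$, with Higgs limit $E$. Every idempotent $P_0$ in the image of $\Sym T_Y\to\End E$ lifts uniquely to a horizontal idempotent endomorphism of $\cE$.
\end{lem}

\begin{proof}
By the uniqueness assertion, we may work locally. Among the $\C[[\lambda]]$-linear endomorphisms of the sheaf $\cE$, consider the algebra generated by functions and by the operators of the $\lambda$-connection. Let $\mathcal A$ be its $\lambda$-adic closure. Since $\cE$ has no $\lambda$-torsion, we have $[\mathcal A,\mathcal A]\subset\lambda\mathcal A$.

Choose $A\in\mathcal A$ inducing $P_0$ on $E$. The iteration $A\mapsto3A^2-2A^3$ converges to an idempotent $P\in\mathcal A$ inducing $P_0$. For $B\in\mathcal A$ we have $PB(1-P)=P[P,B](1-P)$. Hence
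\[
P\mathcal A(1-P)\subset\lambda P\mathcal A(1-P),
\]
and so $P\mathcal A(1-P)=0$. In the same way $(1-P)\mathcal AP=0$. Thus $P$ is central in $\mathcal A$, which means that it is $\cO_Y[[\lambda]]$-linear and horizontal.

Any other horizontal lift commutes with $\mathcal A$, and in particular with $P$. Commuting idempotents that agree modulo $\lambda$ are equal.
\end{proof}

\end{document}
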